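\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[paper=letterpaper,margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Con}{\mathrm{C}}
\newcommand{\cdrp}{\mathsf{CDRP}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calA}{\mathcal{A}}
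\newcommand{\h}{\mathfrak{h}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\dto}{\stackrel{d}{\to}}
\newcommand{\deq}{\stackrel{d}{=}}

\title[Tightness of the CDRP from a one-point bound]{Path tightness of the continuum directed random polymer from a one-point bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Das and Zhu on the paths of the continuum directed random polymer ($\cdrp$) of length $T$. As $T\to\infty$, the annealed paths are tight on the scale $T^{2/3}$, and their marginals converge to those of the directed landscape geodesic. As $T\downarrow 0$, they become Brownian. The long-time proof rests on one identity: the quenched Laplace transform of an increment of the polymer is a Gaussian factor times a ratio of two identically distributed partition functions. Tightness then follows from a tail bound for the free energy at a single point, with no line ensembles and no regularity estimates for the KPZ equation. The argument covers point-to-point and point-to-line polymers together. It also gives a sharper quenched modulus of continuity at long times, and convergence in total variation at short times.
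\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

A directed polymer is a random path reweighted by the energy it collects from a random environment. In $1+1$ dimensions, a polymer of length $T$ is expected to wander a distance $T^{\zeta}$ and to have free energy fluctuations of size $T^{\chi}$, where $\zeta=2/3$ and $\chi=1/3$. The two exponents are linked by the KPZ relation $\chi=2\zeta-1$. Its upper bound on $\zeta$ has a simple explanation, which goes back in rigorous form to Newman and Piza \cite{NP95}: a displacement $a$ costs about $a^2/T$, and the environment can repay only about $T^{\chi}$.

The continuum directed random polymer was constructed by Alberts, Khanin and Quastel \cite{AKQ14}. Its free energy solves the KPZ equation, for which $\chi=1/3$ is known \cite{ACQ11}, with tail bounds that are uniform in time \cite{CG20a,CG20b}. Das and Zhu \cite{DZ24} proved that the whole path is tight on the scale $T^{2/3}$, identified its one-point limits, and showed that short polymers are asymptotically Brownian.

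The tightness proof in \cite{DZ24} bounds the joint quenched density of the path at two times, simultaneously at all pairs of locations. This requires control of the supremum of a sum of three KPZ sheets. It is obtained by multiparameter chaining from local fluctuation estimates for the KPZ equation at both long and short times, and those estimates come from the Gibbs property of the KPZ line ensemble. The one-point limits are deduced from the localization theorems of \cite{DZ22}.

In this paper we show that these steps can be omitted. We never bound the quenched density. We compute its Laplace transform instead, and the computation turns the explanation above into a proof.

\subsection{The model and the main results}\label{sec:model}

Let $\xi$ be a space-time white noise, and let $p(x,t)=(2\pi t)^{-1/2}e^{-x^2/2t}$. For $s<t$, write $\calZ(x,s;y,t)$ for the fundamental solution of the stochastic heat equation
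\[
\partial_t\calZ=\tfrac12\partial_{yy}\calZ+\calZ\xi,\qquad \calZ(x,s;\cdot,s)=\delta_x .
\]
We use the version constructed in \cite{AKQ14,AJRS}, which is jointly continuous and strictly positive, and satisfies
\begin{equation}\label{eq:CK}
\calZ(x,s;y,t)=\int_\R \calZ(x,s;z,r)\calZ(z,r;y,t)\,dz,\qquad s<r<t.
\end{equation}
It is convenient to divide out the heat kernel and set
\[
\calW(x,s;y,t):=\calZ(x,s;y,t)/p(y-x,t-s).
\]

Fix a length $T>0$ and an endpoint $y\in\R\cup\{*\}$, where $*$ stands for a free endpoint. Let $B$ be a Brownian bridge from $(0,0)$ to $(y,T)$ if $y\in\R$, and a standard Brownian motion on $[0,T]$ if $y=*$. The symbols $\bP$ and $\bE$ refer to $B$ alone, with the noise held fixed. For a partition $\pi=\{0=t_0<\dots<t_k=T\}$ and a path $\omega$, put
\begin{equation}\label{eq:W}
\calW_\pi(\omega):=\prod_{j=1}^k\calW\big(\omega(t_{j-1}),t_{j-1};\omega(t_j),t_j\big),\qquad W:=\bE[\calW_\pi(B)].
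\end{equation}
By \eqref{eq:CK}, the partition function $W$ does not depend on $\pi$. It equals $\calW(0,0;y,T)$ if $y\in\R$, and $\int_\R\calZ(0,0;x,T)\,dx$ if $y=*$.

\begin{definition}[$\cdrp$, \cite{AKQ14}]\label{def:cdrp}
We write $X\sim\cdrp(0,0;y,T)$ for the random continuous path on $[0,T]$ whose conditional law $\Pr^\xi$ given $\xi$ satisfies
\begin{equation}\label{eq:cdrp}
\Ex^\xi[f(X)]=W^{-1}\,\bE[f(B)\calW_\pi(B)]
\end{equation}
for every partition $\pi$ and every measurable $f\ge0$ that depends only on the values of the path on $\pi$. We call $\Pr^\xi$ the \emph{quenched} law. Averaging over $\xi$ gives the \emph{annealed} law $\Pr$.
\end{definition}

Cancelling the heat kernels in \eqref{eq:cdrp} gives the usual form of the definition: the quenched density of $X$ at the times in $\pi$ is proportional to $\prod_j\calZ(x_{j-1},t_{j-1};x_j,t_j)$. Throughout the paper, $\Con$ denotes a positive absolute constant whose value may change between occurrences.

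We begin with short polymers.

\begin{theorem}[Short-time convergence]\label{thm:short}
Let $T\in(0,1]$, $y\in\R\cup\{*\}$ and $X\sim\cdrp(0,0;y,T)$. For every Borel set $A\subset C([0,T])$,
\[
|\Pr(X\in A)-\bP(B\in A)|\le \Con T^{1/4}.
\]
In particular, as $T\downarrow0$, the annealed law of $(T^{-1/2}X(Tt))_{t\in[0,1]}$ converges in total variation to that of a standard Brownian bridge if $y=0$, and to that of a standard Brownian motion if $y=*$.
\end{theorem}

The long-time limits are described by the directed landscape $\calL$ of \cite{DOV22}. This is a random continuous function of $(x,s;y,t)$, $s<t$, which satisfies
\begin{equation}\label{eq:metric}
\calL(x,s;y,t)=\max_{z\in\R}\,[\calL(x,s;z,r)+\calL(z,r;y,t)],\qquad s<r<t.
\end{equation}
The functions $\calL(\cdot,s;\cdot,t)$ for disjoint intervals $(s,t)$ are independent. As a function of $(x,y)$, $\calL(x,s;y,s+r)$ has the law of $r^{1/3}\calS(r^{-2/3}x,r^{-2/3}y)$, where $\calS$ is the Airy sheet. Both $\calS(0,\cdot)$ and $\calS(\cdot,0)$ have the law of $\calA$, the Airy$_2$ process minus the parabola $x^2$.

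A \emph{geodesic} is a continuous path along which $\calL$ is additive. Almost surely, geodesics exist between all pairs of points, and there is exactly one geodesic $\Gamma$ from $(0,0)$ to $(0,\sqrt2)$ \cite[Theorem 12.1 and Lemma 13.2]{DOV22}. Almost surely, $\calA$ has a unique maximizer $\mathcal M$ \cite[Theorem 4.3]{CH14}.

Our main concern is the following theorem.

\begin{theorem}[Long-time tightness and one-point limits]\label{thm:long}
For $T\ge1$, let $X\sim\cdrp(0,0;0,T)$ and $X_*\sim\cdrp(0,0;*,T)$. For $t\in[0,1]$, set $L_T(t):=T^{-2/3}X(Tt)$ and $L^*_T(t):=T^{-2/3}X_*(Tt)$. Under the annealed law:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=22pt]
\item\label{it:tight} The families $(L_T)_{T\ge1}$ and $(L_T^*)_{T\ge1}$ are tight in $C([0,1])$.
\item\label{it:pt} For each $t\in(0,1)$, $L_T(t)\dto\Gamma(\sqrt2\,t)$ as $T\to\infty$.
\item\label{it:end} $L_T^*(1)\dto2^{1/3}\mathcal M$ as $T\to\infty$.
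\end{enumerate}
\end{theorem}

To identify the limits we need the scaling limit of the free energy. Let
\[
\h_T(x,y):=T^{-1/3}\big[\log\calZ(T^{2/3}x,0;T^{2/3}y,T)+\tfrac T{24}\big].
\]
It is known \cite{QS23,Vir20} that, in the topology of locally uniform convergence,
\begin{equation}\label{eq:airy}
2^{1/3}\h_T(0,2^{1/3}\,\cdot\,)\dto\calA\qquad\text{as }T\to\infty.
\end{equation}
The two-variable extension
\begin{equation}\label{eq:sheet}
2^{1/3}\h_T(2^{1/3}\,\cdot\,,2^{1/3}\,\cdot\,)\dto\calS
\end{equation}
was stated as a conjecture in \cite{DZ24} and has since been proved by Wu \cite{Wu23}. We use it only in the next theorem.

\begin{theorem}[Long-time process convergence]\label{thm:process}
Given \eqref{eq:sheet}, the annealed law of $L_T$ converges weakly in $C([0,1])$ to the law of $\Gamma(\sqrt2\,\cdot\,)$ as $T\to\infty$.
\end{theorem}

These three theorems contain Theorems 1.4, 1.7, 1.8 and 1.10 of \cite{DZ24}, whose parameter $\varepsilon$ is $T$ at short times and $1/T$ at long times. The quenched modulus of continuity of that paper is recovered, in a stronger form, in Proposition \ref{p:qmc}.

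\begin{remark}[Inputs]
Apart from the elementary properties of $\calZ$ in Proposition \ref{p:basic}, tightness uses only the tail bound for the single random variable $\log\calZ(0,0;0,T)$ in Proposition \ref{p:CG}. Parts \ref{it:pt} and \ref{it:end} of Theorem \ref{thm:long} also use \eqref{eq:airy} and the facts about $\calL$ and $\calA$ recalled above. All of these are inputs to \cite{DZ24} as well, directly or through \cite{DZ22}. We use no result of those two papers.
\end{remark}

\subsection{Proof ideas}

Tilting a Brownian path by the exponential of an increment shifts the path by a deterministic piecewise linear function. This shift can be transferred to the noise, where it leaves the law unchanged. For $y\in\{0,*\}$ the outcome is the identity
\begin{equation}\label{eq:idea}
\Ex^\xi\big[e^{\lambda(X(t)-X(s))}\big]=e^{\lambda^2\sigma^2/2}\,\frac{W'}{W},\qquad W'\deq W,\quad \sigma^2\le t-s
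\end{equation}
of Lemma \ref{l:tilt}. The quenched increments therefore obey the Brownian Chernoff bound up to the factor $W'/W$. Both $W$ and $W'$ are partition functions for the \emph{full} length $T$, however small $t-s$ may be, so one tail bound shows that this factor is $e^{O(T^{1/3})}$. On the other hand, an increment of size $m\sqrt{t-s}$ in the rescaled path has Gaussian cost $m^2T^{1/3}/2$. The cost wins when $m$ is large, and Kolmogorov's criterion gives tightness.

Once tightness is known, no localization theorem is needed. The quenched finite-dimensional densities are proportional to $\exp(T^{1/3}U_T)$, where $U_T$ converges in law, and any subsequential limit of the path must maximize the limit of $U_T$.

The ingredients have precedents. Absorbing a Cameron--Martin shift into the environment is a standard device for Brownian polymers; see \cite{CY05}, \cite{BTV08} and \cite[Section 7]{CC18}. The case of \eqref{eq:idea} with $y=*$, $s=0$ and $t=T$ is well known and is used, for example, in \cite{DGL}. The closest argument we know is that of Ganguly, Hegde and Zhang \cite[Section 5]{GHZ}. They use shear invariance to bound two-point increments of geodesics and polymers of fixed length, conditioned on an upper tail event. At positive temperature the resulting bound is too coarse for their problem and has to be supplemented. The point of the present paper is that, for long polymers, the shear in the form \eqref{eq:idea} is enough by itself.

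The short-time proof uses the size-biasing identity of \cite[Lemma 4.2]{AKQ14}, as does \cite{DZ24}. A version of Laplace's method also appears in \cite{DZ24}, in the proof of the process-level limit.

\subsection*{Outline}
Section \ref{sec:tools} recalls the facts about $\calZ$ that we need and extends the one-point bounds to a free endpoint. Section \ref{sec:moc} proves \eqref{eq:idea} and the modulus of continuity estimates. Section \ref{sec:conv} proves the three theorems.

\section{Short- and long-time bounds for the partition function}\label{sec:tools}

We first record two known results.

\begin{proposition}[\cite{AKQ14,AJRS}]\label{p:basic}
The field $\calW$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=22pt]
\item\label{it:ind} The random functions $\calW(\cdot,s_j;\cdot,t_j)$ are independent when the intervals $(s_j,t_j)$ are disjoint.
\item\label{it:shear} For fixed $s<t$ and $a,b\in\R$, as random continuous functions of $(x,y)$,
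\[
\calW(x+a,s;y+b,t)\deq\calW(x,0;y,t-s)\deq\calW(y,0;x,t-s).
\]
\item\label{it:mom} $\Ex[\calW(x,s;y,t)]=1$, and $\Ex[(\calW(x,s;y,t)-1)^2]\le\Con\sqrt{t-s}$ if $t-s\le1$.
\end{enumerate}
\end{proposition}

All three parts are read off from the chaos expansion. Part \ref{it:shear} expresses the invariance of white noise under translations, shears and time reversal \cite[Proposition 2.3]{AJRS}. For part \ref{it:mom}, the chaos of order $k\ge1$ has mean zero and variance $\sqrt\pi\,((t-s)/4)^{k/2}/(\frac{k-1}2)!$.

\begin{proposition}[{\cite[Theorem 1.1]{CG20a}, \cite[Theorem 1.11]{CG20b}}]\label{p:CG}
For all $T\ge1$ and $u>0$,
\[
\Pr\big(|\log\calZ(0,0;0,T)+\tfrac T{24}|\ge uT^{1/3}\big)\le\Con e^{-u^{3/2}/\Con}.
\]
\end{proposition}

The next proposition states these bounds in the form we use.

\begin{proposition}\label{p:W}
Let $y\in\R\cup\{*\}$, and let $W$ be as in \eqref{eq:W}.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=22pt]
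\item\label{it:Ws} If $T\le1$, then $\Ex[(W-1)^2]\le\Con\sqrt T$.
\item\label{it:Wl} If $T\ge1$, then $\Pr\big(|\log W+\frac T{24}|\ge uT^{1/3}\big)\le\Con e^{-u^{3/2}/\Con}$ for all $u>0$.
\end{enumerate}
\end{proposition}

Only part \ref{it:Wl} with $y=*$ takes any work, and it is not needed for point-to-point polymers. It is the tail bound for flat initial data, which is proved in \cite{CG20b} with the KPZ line ensemble. We derive it directly from Proposition \ref{p:CG} by doubling the length, a device familiar from last passage percolation.

\begin{proof}
Since $W=\bE[\calW(0,0;B(T),T)]$, part \ref{it:Ws} follows from Jensen's inequality and Proposition \ref{p:basic}\ref{it:mom}.

For part \ref{it:Wl} we use the Orlicz norm $\norm G:=\inf\{c>0:\Ex\exp(|G/c|^{3/2})\le2\}$. Up to the values of the constants, $\norm G\le\Con$ is equivalent to $\Pr(|G|\ge u)\le\Con e^{-u^{3/2}/\Con}$ for all $u>0$. Set $G(x,s;z,t):=\log\calW(x,s;z,t)+\frac{t-s}{24}$. Proposition \ref{p:basic}\ref{it:shear}, Proposition \ref{p:CG} and the bound $\log\sqrt{2\pi r}\le\Con r^{1/3}$ for $r\ge1$ give
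\begin{equation}\label{eq:G}
\norm{G(x,s;z,t)}\le\Con(t-s)^{1/3}\qquad\text{whenever }t-s\ge1.
\end{equation}
This settles the case $y\in\R$. By Jensen's inequality and Fubini's theorem, \eqref{eq:G} also holds for an average of $G(x,s;z,t)$ over $x$ or $z$ against any probability measure that is independent of $\calW(\cdot,s;\cdot,t)$.

Now let $y=*$. Jensen's inequality gives $\log W+\frac T{24}\ge\int G(0,0;x,T)p(x,T)\,dx$, which proves the lower tail bound.

For the upper tail, let $z\in\R$ and $I(z):=\int\calZ(0,0;x,T)p(z-x,T)\,dx$. Let $\mu_z$ be the probability measure with density $\calZ(0,0;x,T)p(z-x,T)/I(z)$. By \eqref{eq:CK},
\[
p(z,2T)\,\calW(0,0;z,2T)=I(z)\int\calW(x,T;z,2T)\,\mu_z(dx).
\]
Taking logarithms and applying Jensen's inequality to the integral, we get
\[
I(z)\le p(z,2T)\,e^{R(z)-T/24},\qquad R(z):=G(0,0;z,2T)-\int G(x,T;z,2T)\,\mu_z(dx).
\]
The measure $\mu_z$ is independent of $\calW(\cdot,T;\cdot,2T)$, so $\norm{R(z)}\le\Con T^{1/3}$ for every $z$.

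Take $z_j=jT^{2/3}$ for $j\in\Z$. Every $x$ lies within $T^{2/3}/2$ of some $z_j$, so $\sum_jp(z_j-x,T)\ge(2\pi T)^{-1/2}e^{-T^{1/3}/8}$. Hence
\[
W\le\sqrt{2\pi T}\,e^{T^{1/3}/8}\sum_{j\in\Z}I(z_j)\le e^{T^{1/3}/8-T/24}\sum_{j\in\Z}e^{R(z_j)-j^2T^{1/3}/4}.
\]
Outside an event of probability at most $\sum_j2e^{-(u+j^2/8)^{3/2}/\Con}\le\Con e^{-u^{3/2}/\Con}$, we have $R(z_j)\le(u+j^2/8)T^{1/3}$ for all $j$. In that case the last sum is at most $e^{uT^{1/3}}\sum_je^{-j^2/8}$, and so $\log W+\frac T{24}\le(u+\Con)T^{1/3}$.
\end{proof}

\section{Modulus of continuity for the rescaled polymer}\label{sec:moc}

In this section $T\ge1$, $y\in\R\cup\{*\}$ and $X\sim\cdrp(0,0;y,T)$. We center and rescale the path by setting
\[
\bar X(r):=X(r)-\bE[B(r)],\qquad L(t):=T^{-2/3}\bar X(Tt),\quad t\in[0,1].
\]
Thus $L=L_T$ if $y=0$, and $L=L_T^*$ if $y=*$. We state the basic two-point estimate and draw its consequences first. Its proof is in Sections \ref{sec:tilt} and \ref{sec:twopt}.

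\begin{proposition}[Two-point estimate]\label{p:two}
For all $0\le s<t\le1$ and $m>0$,
\[
\Pr\Big[\Pr^\xi\big(|L(t)-L(s)|\ge m\sqrt{t-s}\big)>2e^{-m^2T^{1/3}/4}\Big]\le\Con e^{-m^3/\Con}.
\]
\end{proposition}

\begin{corollary}\label{c:mom}
For all $s,t\in[0,1]$, we have $\Ex|L(t)-L(s)|^4\le\Con|t-s|^2$.
\end{corollary}

\begin{proof}
Averaging over $\xi$ gives $\Pr(|L(t)-L(s)|\ge m\sqrt{|t-s|})\le2e^{-m^2/4}+\Con e^{-m^3/\Con}$ for $s\ne t$. Integrate this against $4m^3\,dm$.
\end{proof}

The corollary is all that the main theorems require. We include the following consequence for comparison with \cite[Proposition 3.3]{DZ24}, where the modulus is $|t-s|^{1/2-\delta}\log(2/|t-s|)$ and the quenched bound has no factor $T^{1/3}$ in the exponent.

\begin{proposition}[Quenched modulus of continuity]\label{p:qmc}
For all $m\ge3$,
\[
\Pr\bigg[\Pr^\xi\bigg(\sup_{0\le s<t\le1}\frac{|L(t)-L(s)|}{\sqrt{(t-s)\log\frac2{t-s}}}>\Con m\bigg)>4e^{-m^2T^{1/3}/4}\bigg]\le\Con e^{-m^3/\Con}.
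\]
\end{proposition}

\begin{proof}
This is L\'evy's chaining argument. For each $n\ge0$, apply Proposition \ref{p:two} to the $2^n$ dyadic intervals of length $2^{-n}$, with $m\sqrt{n+1}$ in place of $m$. The exceptional events have total probability at most $\sum_n2^n\Con e^{-m^3(n+1)^{3/2}/\Con}\le\Con e^{-m^3/\Con}$.

Put $q=2e^{-m^2T^{1/3}/4}<\frac12$. Off the exceptional events, with quenched probability at least $1-\sum_nq^{n+1}\ge1-2q$, every dyadic increment of every level $n$ is at most $m\sqrt{(n+1)2^{-n}}$ in absolute value. Suppose this holds. Given $s<t$, choose $N$ with $2^{-N-1}<t-s\le2^{-N}$. Approximating $s$ and $t$ from below by dyadic points of levels $n\ge N$ gives
\[
|L(t)-L(s)|\le2m\sum_{n\ge N}\sqrt{(n+1)2^{-n}}\le\Con m\sqrt{(t-s)\log\tfrac2{t-s}}.\qedhere
\]
\end{proof}

\subsection{The quenched Laplace transform of an increment}\label{sec:tilt}

\begin{lemma}\label{l:tilt}
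Fix $0\le s<t\le T$ and $\lambda\in\R$. Let $\sigma^2\le t-s$ be the variance of $B(t)-B(s)$. There is a function $W'$ of the noise, with the same law as $W$, such that almost surely
\[
\Ex^\xi\big[e^{\lambda(\bar X(t)-\bar X(s))}\big]=e^{\lambda^2\sigma^2/2}\,\frac{W'}W.
\]
\end{lemma}

\begin{proof}
Let $\pi=\{0,s,t,T\}$, with repeated points removed, and let $D=B(t)-B(s)-\bE[B(t)-B(s)]$. Weighting the Gaussian vector $(B(r))_{r\in\pi}$ by $e^{\lambda D-\lambda^2\sigma^2/2}$ preserves its covariance and shifts its mean by the deterministic function $h(r):=\lambda\,\bE[B(r)D]$. By \eqref{eq:cdrp},
\[
W\cdot\Ex^\xi\big[e^{\lambda(\bar X(t)-\bar X(s))}\big]=\bE\big[e^{\lambda D}\calW_\pi(B)\big]=e^{\lambda^2\sigma^2/2}\,W',\qquad W':=\bE[\calW_\pi(B+h)].
\]
Now $W'$ is obtained from $W=\bE[\calW_\pi(B)]$ by replacing each factor $\calW(\cdot,t_{j-1};\cdot,t_j)$ in \eqref{eq:W} with
\[
\calW\big(\cdot+h(t_{j-1}),t_{j-1};\,\cdot+h(t_j),t_j\big).
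\]
The factors are independent by Proposition \ref{p:basic}\ref{it:ind}, and the replacement preserves the law of each one by Proposition \ref{p:basic}\ref{it:shear}. Hence $W'\deq W$.
\end{proof}

\subsection{Proof of Proposition \ref{p:two}}\label{sec:twopt}

Put $a=mT^{2/3}\sqrt{t-s}$ and $v=T(t-s)$, so that $a^2/v=m^2T^{1/3}$. Apply Lemma \ref{l:tilt} at the times $Ts$ and $Tt$ with $\lambda=\pm a/v$, and call the resulting variables $W_\pm$. Since $\sigma^2\le v$, Markov's inequality gives
\[
\Pr^\xi\big(|L(t)-L(s)|\ge m\sqrt{t-s}\big)=\Pr^\xi\big(|\bar X(Tt)-\bar X(Ts)|\ge a\big)\le e^{-m^2T^{1/3}/2}\,\frac{W_++W_-}W.
\]
The variables $W$, $W_+$ and $W_-$ have the same law. By Proposition \ref{p:W}\ref{it:Wl} and a union bound, outside an event of probability $\Con e^{-m^3/\Con}$ all three of their logarithms lie within $m^2T^{1/3}/8$ of $-T/24$. Then $W_\pm/W\le e^{m^2T^{1/3}/4}$, and the proposition follows.\qed

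\section{Annealed convergence at short and long times}\label{sec:conv}

\subsection{Proof of Theorem \ref{thm:short}}

By Proposition \ref{p:basic}\ref{it:ind} and \ref{it:mom}, $\Ex[\calW_\pi(\omega)]=1$ for every fixed path $\omega$. Multiplying \eqref{eq:cdrp} by $W$ and averaging over the noise therefore gives
\[
\Ex\big[W\,\Pr^\xi(X\in A)\big]=\bP(B\in A)
\]
for every cylinder set $A$. Both sides are probability measures in $A$, so the equality extends to all Borel sets. By Proposition \ref{p:W}\ref{it:Ws},
\[
|\Pr(X\in A)-\bP(B\in A)|=\big|\Ex\big[(1-W)\,\Pr^\xi(X\in A)\big]\big|\le\Ex|W-1|\le\Con T^{1/4}.
\]
The last assertion of the theorem follows by Brownian scaling.\qed

\subsection{Proof of Theorems \ref{thm:long} and \ref{thm:process}}

The limits are identified by the following form of Laplace's method, which we prove at the end of the section. The space $C(\R^k)$ carries the topology of locally uniform convergence.

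\begin{lemma}\label{l:laplace}
Let $\beta_n\to\infty$. Suppose that $U_n\dto U$ in $C(\R^k)$, and that $U$ almost surely has a unique maximizer. Suppose that, given $U_n$, the random vector $Y_n$ has density proportional to $e^{\beta_nU_n}$. If $(Y_n)$ is tight, then $Y_n\dto\operatorname{argmax}U$.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:long} and \ref{thm:process}]
We have $L_T(0)=L_T^*(0)=0$. Corollary \ref{c:mom} and Kolmogorov's tightness criterion \cite[Problem 2.4.11]{KS91} thus prove Theorem \ref{thm:long}\ref{it:tight}. In particular, the tightness hypothesis of Lemma \ref{l:laplace} holds in each application below. We always take $\beta=T^{1/3}$, along an arbitrary sequence $T\to\infty$.

The quenched density of $L_T^*(1)$ is proportional to $\exp(T^{1/3}\h_T(0,x))$. By \eqref{eq:airy}, $\h_T(0,\cdot)$ converges in law to $2^{-1/3}\calA(2^{-1/3}\,\cdot\,)$, whose unique maximizer is $2^{1/3}\mathcal M$. Lemma \ref{l:laplace} gives part \ref{it:end}.

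Next, fix $0=t_0<t_1<\dots<t_{k+1}=1$ and set $x_0=x_{k+1}=0$. The quenched density of $(L_T(t_j))_{j=1}^k$ is proportional to $\exp(T^{1/3}U_T(\vec x))$, where
\begin{align*}
U_T(\vec x)&:=\sum_{j=1}^{k+1}\HH_T(x_{j-1},t_{j-1};x_j,t_j),\\
\HH_T(x,s;y,t)&:=T^{-1/3}\Big[\log\calZ(T^{2/3}x,Ts;T^{2/3}y,Tt)+\tfrac{T(t-s)}{24}\Big].
\end{align*}
Write $r=t-s$. As a function of $(x,y)$, $\HH_T(x,s;y,t)$ has the law of $r^{1/3}\h_{rT}(r^{-2/3}x,r^{-2/3}y)$. So \eqref{eq:sheet} gives
\begin{equation}\label{eq:piece}
\HH_T(x,s;y,t)\dto(r/2)^{1/3}\calS\big((2r^2)^{-1/3}x,(2r^2)^{-1/3}y\big)\deq2^{-1/2}\calL(x,\sqrt2\,s;y,\sqrt2\,t).
\end{equation}
If $x$ or $y$ is held at $0$, then \eqref{eq:piece} already follows from \eqref{eq:airy} and the symmetry in Proposition \ref{p:basic}\ref{it:shear}. The summands of $U_T$ are independent, and so are the corresponding increments of $\calL$. Therefore
\[
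U_T(\vec x)\dto U(\vec x):=2^{-1/2}\sum_{j=1}^{k+1}\calL(x_{j-1},\sqrt2\,t_{j-1};x_j,\sqrt2\,t_j)\qquad\text{in }C(\R^k).
\]
For $k=1$ this uses only \eqref{eq:airy}, while for $k\ge2$ it uses \eqref{eq:sheet}.

By \eqref{eq:metric}, $\sqrt2\,U(\vec x)\le\calL(0,0;0,\sqrt2)$, with equality at $\vec x=(\Gamma(\sqrt2\,t_j))_{j=1}^k$. If equality holds at some $\vec x$, then joining the consecutive points $(x_j,\sqrt2\,t_j)$ by geodesics produces a geodesic from $(0,0)$ to $(0,\sqrt2)$, which must be $\Gamma$. So the maximizer of $U$ is unique, and Lemma \ref{l:laplace} yields
\[
(L_T(t_j))_{j=1}^k\dto(\Gamma(\sqrt2\,t_j))_{j=1}^k.
\]
The case $k=1$ is Theorem \ref{thm:long}\ref{it:pt}. The general case, together with tightness, is Theorem \ref{thm:process}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:laplace}]
The pairs $(U_n,Y_n)$ are tight. Let $(U,Y)$ be any subsequential limit in law. For a closed cube $Q\subset\R^k$ of volume $|Q|>0$ and for $R,\eta>0$, the set
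\[
O:=\big\{(f,x)\in C(\R^k)\times\R^k:\ |x|<R,\ f(x)<\min\nolimits_Qf-\eta\big\}
\]
is open. The normalizing constant of $e^{\beta_nU_n}$ is at least $|Q|\exp(\beta_n\min_QU_n)$, so
\[
\Pr\big((U_n,Y_n)\in O\big)\le\frac{(2R)^k}{|Q|}\,e^{-\beta_n\eta}\to0.
\]
By the portmanteau theorem, $\Pr((U,Y)\in O)=0$. Let $R$, $\eta$ and the corners of $Q$ range over rational values. We conclude that almost surely $U(Y)\ge\min_QU$ for every rational cube $Q$. Shrinking $Q$ to a point and using continuity gives $U(Y)\ge U(x)$ for all $x$. Hence $Y=\operatorname{argmax}U$.
\end{proof}

\end{document}
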